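\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Examples}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathcal E}
\newcommand{\A}{\mathcal A}
\newcommand{\Pa}{\mathcal P}
\newcommand{\Sl}{\mathcal S}
\newcommand{\ve}{\varepsilon}

\begin{document}
\title[The exponents in Korn's inequality]{Discrete Hardy inequalities on trees and the exponents in Korn's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the set of exponents $p$ for which Korn's inequality holds on a bounded domain of $\R^n$, $n\ge2$. On John domains this set is $(1,\infty)$, and on simply connected planar domains it is either $(1,\infty)$ or empty. We show that in general it is almost arbitrary. Below the dimension, the sets that occur are exactly the countable unions of sets closed under increasing limits. For Sobolev extension domains, and in the whole range $1<p<\infty$, they are exactly the open sets. In particular, there is a bounded domain in $\R^3$ where Korn's inequality holds for $p=2$ and for no other exponent, and an extension domain where it holds for every exponent except $p=2$. The proofs rest on a self-similar hinge, on which Korn's inequality reduces to a discrete Hardy inequality on a tree.
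\end{abstract}
\maketitle

\section{Introduction}

Let $\Omega\subset\R^n$ be a bounded domain, with $n\ge2$, and let $1<p<\infty$. For a vector field $u$, let $\ve(u)$ be the symmetric part of $Du$. The second case of Korn's inequality is the estimate
\begin{equation}\label{korn}
\inf_{A^t=-A}\|Du-A\|_{L^p(\Omega)}\le K\|\ve(u)\|_{L^p(\Omega)},\qquad u\in W^{1,p}(\Omega)^n.
\end{equation}
We denote by $K_p(\Omega)\le\infty$ the best constant, and we put
\[\E(\Omega)=\{p\in(1,\infty):K_p(\Omega)<\infty\}.\]
Acosta, Dur\'an and Muschietti \cite{ADM} proved that $\E(\Omega)=(1,\infty)$ for John domains; see also \cite{DRS,AD}. On H\"older domains \eqref{korn} can fail. There, L\'opez-Garc\'\i a and Ojea \cite{LO} obtained weighted substitutes by arranging a Whitney-type covering as a tree and applying a discrete Hardy inequality on it. In the converse direction, Jiang and Kauranen \cite{JK2} showed that a domain with the separation property, for instance a finitely connected planar domain, satisfies \eqref{korn} for some $p$ only if it is John. Thus $\E(\Omega)$ is $(1,\infty)$ or empty in that class. A similar result for the divergence equation is proved in \cite{JKK}. It is also shown in \cite{JK2} that some domains which are not John satisfy \eqref{korn}. For arbitrary domains no geometric characterization is known, and a basic question about any such characterization is how it would depend on $p$.

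The scalar theory suggests an answer. The Poincar\'e and improved Poincar\'e inequalities pass from $p$ to every larger exponent, and the latter implies \eqref{korn} (see \cite{JK1}). Removability of a slit for $W^{1,p}$ \cite{K} also improves as $p$ grows. One might therefore expect $\E(\Omega)$ to be a half-line, or at least an interval. We know of no earlier example where \eqref{korn} holds for one exponent and fails for a larger one.

In this work we determine which sets occur. Say that $J\subset(1,\infty)$ is \emph{closed from below} if it contains the limit of every bounded increasing sequence of its points. We prove the following in every dimension $n\ge2$.
\begin{itemize}
\item A set $I\subset(1,n)$ equals $\E(\Omega)\cap(1,n)$ for some bounded domain if and only if it is a countable union of sets closed from below. One can then arrange that $\E(\Omega)=I$ (Theorem \ref{main} and Corollary \ref{below}).
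\item A set $I\subset(1,\infty)$ equals $\E(\Omega)$ for some bounded Sobolev extension domain if and only if it is open (Theorem \ref{extension}).
\end{itemize}
So Korn's inequality is not monotone in $p$ in either direction, it cannot be interpolated between two exponents, and it does not self-improve. In particular, no condition that is monotone in $p$ can characterize the domains where it holds. We leave one point open: we do not decide whether $\E(\Omega)\cap[n,\infty)$ is relatively open for every bounded domain.

The main construction is a domain that acts as a hinge for all $p$ at once. It transmits forces with bounded stress, yet it allows a relative rotation at almost no cost. It consists of many rods, each attached at both ends by smaller hinges. The angles of all these hinges form a sequence indexed by a tree, and Korn's inequality becomes a discrete Hardy inequality for that sequence. The tree is thus used as in \cite{LO}, except that the recursion along it carries multipliers, which we choose by placing the rods. The use of linkages to prescribe elastic behaviour is familiar from the theory of composites \cite{MC,CS}; here the additional task is to keep the Korn constant under control at every scale. To obtain sets that are not open we also use a perforated wall, which is a version of the Neumann sieve \cite{Mu} and of the removable sets in \cite{K}.

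Section \ref{hardy} contains the discrete inequalities. In Section \ref{hinges} we build the hinge and estimate it. In Section \ref{patches} we construct two families of local perturbations of a ball and compute their Korn constants. Section \ref{applications} contains the main theorems. An elementary geometric lemma is proved in Appendix A.

\section{A discrete Hardy inequality with a critical exponent}\label{hardy}

Throughout the paper, $C$ and $c$ are positive constants depending only on $n$ and $p$, and $f\asymp g$ means $cg\le f\le Cg$. In this section they also depend on the data $\rho$, $M$, $\lambda^1$ below. These data will be chosen in Section \ref{hinges} in terms of $n$ alone.

Fix $\rho\in(0,1)$ and an integer $M$ with $V:=M\rho^n\le1/4$. Let $\Gamma$ be the rooted tree of depth $k\ge1$ in which each vertex $t$ of level $|t|<k$ has $M$ children. As in \cite{LO}, $a$ is the root and $t_p$ is the parent of $t$. The symbol $\sum_s$ denotes a sum over the children $s$ of $t$; it is empty if $|t|=k$. We put $\rho_t=\rho^{|t|}$ and, for a real sequence $f=\{f_t\}_{t\in\Gamma}$,
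\[\|f\|_j=\Big(\sum_{|t|=j}\rho_t^n|f_t|^p\Big)^{1/p},\qquad \|f\|=\Big(\sum_{j=0}^k\|f\|_j^p\Big)^{1/p}.\]

\begin{lemma}\label{simple}
Let $f$ and $g$ be nonnegative sequences.
\begin{enumerate}
\item If $f_t\le\frac12\sum_s\rho^nf_s+g_t$ for all $t$, then $\|f\|\le2\|g\|$.
\item If $f_t\le f_{t_p}+g_{t_p}$ for all $t\ne a$, then $\|f\|\le C(f_a+\|g\|)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Jensen's inequality, the map $f\mapsto\{\sum_s\rho^nf_s\}_t$ has norm at most $1$. The map $f\mapsto\{f_{t_p}\}_{t\neq a}$ has norm at most $V^{1/p}<1$. Since $\Gamma$ is finite, in both cases the term containing $f$ can be absorbed.
\end{proof}

Part (2) is the Hardy inequality of \cite[Section 2]{LO} with both weights equal to $\rho_t^{n/p}$. We need a version with multipliers. Let $\lambda^0,\lambda^1\in\R^M$ and
\[\mu_i(p)=\Big(\rho^n\sum_{l=1}^M|\lambda^i_l|^p\Big)^{1/p},\qquad i=0,1.\]
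We assume that
\begin{equation}\label{lists}
\lambda^0=(\tfrac12,\dots,\tfrac12),\qquad \mu_1(1)>1.
\end{equation}
Given $\alpha\in[0,1)$, we mix the two lists in proportion $\alpha$. Put $\omega_j=\lfloor(j+1)\alpha\rfloor-\lfloor j\alpha\rfloor\in\{0,1\}$, and let $\lambda_t=\lambda_l^{\omega_j}$ when $t$ is the $l$-th child of a vertex of level $j$. The relevant growth rate is
\[h_\alpha(p)=(1-\alpha)\log\mu_0(p)+\alpha\log\mu_1(p).\]
These functions of $p$ are equicontinuous, and $h_0(p)\le-\log2$.

\begin{lemma}\label{tune}
For each $p_*\in(1,\infty)$ there is $\alpha\in(0,1)$ with $h_\alpha(p_*)=0$. For this $\alpha$, we have $|h_\alpha(p)|\ge|1/p-1/p_*|$ for all $p$.
\end{lemma}

\begin{proof}
The quantity $V^{-1/p}\mu_i(p)$ is a power mean, so it is nondecreasing in $p$. Since $\log(1/V)>1$, we get $\log\mu_i(p)-\log\mu_i(p')\ge1/p'-1/p$ for $p>p'\geq1$. In particular $\mu_0(p_*)<1<\mu_1(p_*)$, and both claims follow.
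\end{proof}

\begin{theorem}\label{dichotomy}
Let $h=h_\alpha(p)$.
\begin{enumerate}
\item Suppose that $h\ne0$. Given a real sequence $\theta$, put $g_a=0$ and $g_t=\theta_t-\lambda_t\theta_{t_p}$ for $t\neq a$. Then
\[\|\theta\|\le C(1+|h|^{-1})\big(|\theta_a|+\|\theta\|_k+\|g\|\big).\]
\item If $\theta_a=1$ and $\theta_t=\lambda_t\theta_{t_p}$ for all $t\ne a$, then $\|\theta\|_j\asymp e^{jh}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $\nu_j=\mu_{\omega_j}(p)$. Among $m$ consecutive terms $\omega_j$, the number of ones differs from $m\alpha$ by less than $1$. Hence $\prod_{i\le l<j}\nu_l\asymp e^{(j-i)h}$. The sequence $\{\lambda_t\theta_{t_p}\}$ has norm $\nu_j\|\theta\|_j$ on level $j+1$, so
\[\big|\,\|\theta\|_{j+1}-\nu_j\|\theta\|_j\,\big|\le\|g\|_{j+1}.\]
This gives (2). Iterating from the root, and then from the leaves, we obtain
\begin{align*}
\|\theta\|_j&\le Ce^{jh}|\theta_a|+C\sum_{i=1}^je^{(j-i)h}\|g\|_i,\\
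\|\theta\|_j&\le Ce^{-(k-j)h}\|\theta\|_k+C\sum_{i=j+1}^ke^{-(i-j)h}\|g\|_i.
\end{align*}
Now (1) follows from Young's inequality, using the first bound if $h<0$ and the second if $h>0$.
\end{proof}

\section{A construction of hinges}\label{hinges}

A \emph{rigid motion} is a map $d(x)=Ax+b$ with $A^t=-A$. We put $|d|=|A|+|b|$, with the operator norm on matrices, and $\theta(d)=A_{21}$. Let
\[Wx=(-x_2,x_1,0,\dots,0),\qquad X=\ker W.\]
A rigid motion vanishes on $X$ if and only if it is a multiple of $Wx$. We write $f_E$ for the mean of $f$ over $E$. For a ball $\Pi$, we denote by $u^\Pi$ the rigid motion that has the same mean over $\Pi$ as $u$, and whose gradient is the mean of $(Du-Du^t)/2$ over $\Pi$. If $U\supset\Pi$ is a bounded Lipschitz domain, the classical Korn and Poincar\'e inequalities (see \cite{AD}) give
\begin{equation}\label{KP}
\|u-u^\Pi\|_{W^{1,p}(U)}\le C(U,\Pi,p)\|\ve(u)\|_{L^p(U)}.
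\end{equation}
The same holds if $U$ is a connected finite union of such domains. We use \eqref{KP} only on rescaled copies of finitely many fixed sets.

Let $B=B(0,1)$. The \emph{ports} are the balls $\Pi^\pm=B(\pm e_n,1/4)$, and $Z=B\cup\Pi^+\cup\Pi^-$. For a point $P$ we put $Z_P=P+\rho Z$ and $\Pi_P^\pm=P+\rho\Pi^\pm$. A \emph{list of links} is a list of pairs $(P_i,P_i')$, $1\le i\le N$, such that the closed balls of radius $2\rho$ around these $2N$ points are pairwise disjoint and lie in $B(0,1/2)$.

\begin{lemma}\label{frames}
For every list of links there are Lipschitz domains $U^+$, $U^-$, $L_1,\dots,L_N$, with pairwise disjoint closures and union $F$, such that:
\begin{enumerate}
\item $\Pi^\pm\subset U^\pm$ and $F\setminus(\Pi^+\cup\Pi^-)\subset B(0,7/8)$;
\item $\Pi^-_{P_i}\subset U^-$, \ $\Pi^+_{P_i}\cup\Pi^-_{P_i'}\subset L_i$, \ and $\Pi^+_{P_i'}\subset U^+$;
\item $F\cap Z_P=\Pi_P^+\cup\Pi_P^-$ for each of the $2N$ points $P$.
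\end{enumerate}
For two lists of equal length, the sets can be chosen to correspond under a diffeomorphism $\Psi$ of $\R^n$ that is the identity outside $B(0,1/2)$ and translates each ball $B(P,2\rho)$ of the first list onto the corresponding ball of the second.
\end{lemma}

The proof is in Appendix A. We call $F$ a \emph{frame} and its components \emph{bodies}. The bodies may be curved, so there is no crossing problem in the plane.

We now choose two lists of links. Pick pairs $(m_i,\xi_i)$, $0\le i\le i_0$, with $m_0=0$ and $m_i\in X$, such that the points $m_i\pm\xi_i$ are distinct, lie in $B(0,1/4)\setminus X$, and
\[[d]:=\max_{1\le i\le i_0}|\xi_i\cdot d(m_i)|\]
vanishes only when the rigid motion $d$ is a multiple of $Wx$. This can be done one pair at a time. Indeed, any other $d$ has $d(m)\ne0$ for some $m\in X$ with $|m|<1/8$, and a generic small $\xi$ then satisfies $\xi\cdot d(m)\ne0$. There is $C_0\ge1$ such that
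\begin{equation}\label{C0}
|d-\theta(d)Wx|\le C_0[d].
\end{equation}
Take $\gamma>0$ so small that the balls $B(m_i\pm\xi_i,3\gamma)$ are disjoint and lie in $B(0,1/4)\setminus X$. Put
\[S=20\rho\Z^n\cap B(0,\gamma),\qquad\tau=8\rho/|\xi_0|.\]
As $\rho\to0$, the quantity $\rho^n\#S$ stays bounded away from zero. We can thus fix $\rho\le\gamma/100$, depending only on $n$, with
\begin{equation}\label{rho}
\rho^n\#S\ge2C_0\rho,\qquad\rho^n\#S>\tau.
\end{equation}

The list of \emph{type $0$} consists of the pairs
\begin{equation}\label{links}
P=m_i+(\xi_i+z),\quad P'=m_i-(\xi_i+z),\qquad0\le i\le i_0,\ z\in S.
\end{equation}
The list of \emph{type $1$} is the same, except that for $i=0$ we take $P'=(1+\tau)P$. For these modified pairs $5\rho<|P'-P|<11\rho$, so both are lists of links. Let $F^0$ and $F^1=\Psi(F^0)$ be their frames.

Each link satisfies $W(P'-P)\ne0$ and $\lambda P+(1-\lambda)P'\in X$, where $\lambda=1/2$ for the pairs \eqref{links} and $\lambda=1+1/\tau$ for the modified ones. Hence
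\begin{equation}\label{lever}
Wx=\lambda W(x-P)+(1-\lambda)W(x-P').
\end{equation}
We attach the multiplier $\lambda$ to $P$, and $1-\lambda$ to $P'$. This gives two lists $\lambda^0,\lambda^1$ of length $M=2N$. Comparing volumes we get $M\rho^n\le4^{-n}$, and \eqref{rho} implies \eqref{lists}. So Section \ref{hardy} applies.

\begin{definition}
Let $\alpha\in[0,1)$ and $k\ge1$. Put $x_a=0$. If $|t|=j<k$, let $F_t=x_t+\rho_tF^{\omega_j}$, and give the children of $t$ the centres $x_t+\rho_tP$, where $P$ runs over the $M$ points of the list of type $\omega_j$. If $|t|=k$, let $F_t$ be the single body $x_t+\rho_t(B(0,7/8)\cup\Pi^+\cup\Pi^-)$. The \emph{hinge} is the domain
\[H(\alpha,k)=\bigcup_{t\in\Gamma}F_t.\]
\end{definition}

The ports $\Pi_t^\pm=x_t+\rho_t\Pi^\pm$ are pairwise disjoint. Two different sets $F_t$ intersect only if they belong to a parent and its child, and then the intersection is the union of the two ports of the child. We measure a field on the outer ports by
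\[\pi(u)=\|Du\|_{L^p(\Pi^+\cup\Pi^-)}+|u_{\Pi^+}-u_{\Pi^-}|.\]
We also fix $\phi\in C_c^\infty(B(0,2))$ with $\phi=1$ on $\Pi^+$ and $\phi=0$ on $\Pi^-$.

\begin{theorem}\label{hinge}
Let $H=H(\alpha,k)$, $h=h_\alpha(p)$ and $u\in W^{1,p}(H)^n$.
\begin{enumerate}
\item We have $[u^{\Pi^+}-u^{\Pi^-}]\le C\|\ve(u)\|_{L^p(H)}$.
\item If $h\ne0$, then $\|Du\|_{L^p(H)}\le C(1+|h|^{-1})\big(\|\ve(u)\|_{L^p(H)}+\pi(u)\big)$.
\item There is $w\in W^{1,\infty}(H)^n$, independent of $p$, with $w=0$ on $\Pi^-$ and $w=Wx$ on $\Pi^+$, such that
\[\|\ve(w)\|_{L^p(H)}\le Ce^{kh},\qquad\|Dw\|_{L^p(H)}^p\ge c\sum_{j=0}^ke^{pjh}.\]
\end{enumerate}
\end{theorem}

\begin{proof}
For $t\in\Gamma$, consider the rescaled relative motion of its ports,
\[d_t(y)=\rho_t^{-1}\big(u^{\Pi_t^+}-u^{\Pi_t^-}\big)(x_t+\rho_ty),\]
and put
\[\theta_t=\theta(d_t),\qquad\delta_t=[d_t],\qquad\eta_t=\rho_t^{-n/p}\|\ve(u)\|_{L^p(F_t)}.\]
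Note that $\|\eta\|^p\le2\|\ve(u)\|^p_{L^p(H)}$. If two ports lie in the same body of $F_t$, then by \eqref{KP} their rigid motions, rescaled in the same way, differ by at most $C\eta_t$. In particular,
\begin{equation}\label{leaf}
|d_t|\le C\eta_t\qquad\text{if }|t|=k.
\end{equation}

Now let $|t|<k$, and let $s,s'$ be the children given by one link $(P,P')$. We go from $\Pi_t^-$ to $\Pi_t^+$ through the four ports of $s$ and $s'$, crossing three bodies of $F_t$. This gives
\[d_t(y)=\rho\,d_s\Big(\frac{y-P}\rho\Big)+\rho\,d_{s'}\Big(\frac{y-P'}\rho\Big)+e(y),\]
where $e$ is a rigid motion with $|e|\le C\eta_t$. By \eqref{C0},
\begin{equation}\label{key}
d_t(y)=\theta_sW(y-P)+\theta_{s'}W(y-P')+g_s(y)+g_{s'}(y)+e(y),
\end{equation}
where the rigid motion $g_s$ satisfies $|g_s(P)|\le C_0\rho\delta_s$ and $|Dg_s|\le C_0\delta_s$. The same bounds hold for $g_{s'}$, with $P'$ and $\delta_{s'}$.

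We first estimate $\delta$. For any rigid motion $d$, the number $(P-P')\cdot d(y)$ is the same for all $y$ on the line through $P$ and $P'$. Apply this functional to \eqref{key}, for a link \eqref{links} with $i\ge1$. The first two terms on the right vanish. Evaluating $d_t$ at $m_i$, $g_s$ at $P$ and $g_{s'}$ at $P'$, we find
\[|(\xi_i+z)\cdot d_t(m_i)|\le C_0\rho(\delta_s+\delta_{s'})+C\eta_t.\]
Average over $z\in S$, recalling that $S=-S$, and take the maximum over $i$. By \eqref{rho},
\[\delta_t\le\frac{C_0\rho}{\#S}\sum_s\delta_s+C\eta_t\le\frac12\sum_s\rho^n\delta_s+C\eta_t.\]
The gain of the factor $\rho$ here is the central point of the construction. Together with \eqref{leaf} and Lemma \ref{simple}(1), it yields
\begin{equation}\label{delta}
\|\delta\|\le C\|\ve(u)\|_{L^p(H)}.
\end{equation}
Since $\delta_a\le\|\delta\|$, this proves (1).

Next we estimate $\theta$. Evaluate \eqref{key} at $y=P'$. By \eqref{C0} and \eqref{lever}, $d_t(P')$ differs from $\lambda\theta_tW(P'-P)$ by at most $C\delta_t$. Since $W(P'-P)\neq0$, we get
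\[|\theta_s-\lambda_s\theta_t|\le C(\eta_t+\delta_t+\delta_s+\delta_{s'}).\]
Evaluating at $y=P$ gives the same bound for $s'$. Also $|\theta_a|\le C\pi(u)$, and $\|\theta\|_k\le C\|\eta\|$ by \eqref{leaf}. Hence Theorem \ref{dichotomy}(1) and \eqref{delta} give
\begin{equation}\label{theta}
\|\theta\|\le C(1+|h|^{-1})\big(\|\ve(u)\|_{L^p(H)}+\pi(u)\big).
\end{equation}

Finally, let $A_t$ be the gradient of $u^{\Pi_t^-}$, and let $\beta_t=\eta_t+|d_t|+\sum_s|d_s|$. The gradient of the rigid motion of any port in $F_t$ differs from $A_t$ by at most $C\beta_t$. Therefore $|A_s|\le|A_t|+C\beta_t$ for each child $s$, and by \eqref{KP},
\[\|Du\|_{L^p(F_t)}\le C\rho_t^{n/p}(|A_t|+\beta_t).\]
Lemma \ref{simple}(2) gives $\|Du\|_{L^p(H)}\le C(|A_a|+\|\beta\|)$. Since $|A_a|\le C\pi(u)$ and $|d_t|\le|\theta_t|+C_0\delta_t$, part (2) follows from \eqref{delta} and \eqref{theta}.

To prove (3), let $\theta$ now be the sequence in Theorem \ref{dichotomy}(2). We define rigid motions $w_t^\pm$, starting from $w_a^-=0$ and $w_a^+=Wx$. For the children $s,s'$ given by a link of $t$, put
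\[w_s^-=w_t^-,\qquad w_s^+=w_{s'}^-=w_t^-+\theta_sW(x-x_s),\qquad w_{s'}^+=w_t^+.\]
By \eqref{lever} and induction, $w_t^+-w_t^-=\theta_tW(x-x_t)$ for all $t$. If $|t|<k$, let $w=w_t^\pm$ on the body of $F_t$ containing $\Pi_t^\pm$, and let $w=w_s^+$ on the body that joins $s$ to $s'$. If $|t|=k$, let
\[w=w_t^-+\phi\Big(\frac{x-x_t}{\rho_t}\Big)(w_t^+-w_t^-)\qquad\text{on }F_t.\]
These definitions agree on the overlaps. The strain $\ve(w)$ vanishes outside the leaves and is at most $C|\theta_t|$ on a leaf $F_t$. Moreover, for every $t$ we have $|Dw|\ge|\theta_t|/2$ on one of the two ports $\Pi_t^\pm$. Thus (3) follows from Theorem \ref{dichotomy}(2).
\end{proof}

Two hinges in series allow a translation. Fix a frame for the single link $(P,P')=(-e_1/8,e_1/8)$. The \emph{rocker} $R_k$ is the union of this frame with $P+\rho H(0,k)$ and $P'+\rho H(0,k)$.

\begin{corollary}\label{rocker}
Every $u\in W^{1,p}(R_k)^n$ satisfies
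\[\|Du\|_{L^p(R_k)}\le C\big(\|\ve(u)\|_{L^p(R_k)}+\pi(u)\big).\]
Moreover, there is $w\in W^{1,\infty}(R_k)^n$ with $w=0$ on $\Pi^-$, $w=e_2$ on $\Pi^+$, $\|Dw\|_{L^p(R_k)}\ge c$ and $\|\ve(w)\|_{L^p(R_k)}\le C2^{-k}$.
\end{corollary}

\begin{proof}
Put $T=\|\ve(u)\|_{L^p(R_k)}+\pi(u)$. Identity \eqref{key} holds for the single link. Its left side has norm at most $CT$, and $\delta_s,\delta_{s'}\le CT$ by Theorem \ref{hinge}(1). Evaluating at $P'$ and $P$ gives $|\theta_s|+|\theta_{s'}|\le CT$. Hence the rigid motions of all six ports of the frame are within $CT$ of the constant $u_{\Pi^-}$. By \eqref{KP}, the $W^{1,p}$ norm of $u-u_{\Pi^-}$ on the frame is at most $CT$. We conclude by applying Theorem \ref{hinge}(2) to the two hinges, since $h_0(p)\le-\log2$.

For the second claim, let $w$ be $0$ on $U^-$, $4W(x-P)$ on $L_1$, and $4W(P'-P)=e_2$ on $U^+$. The relative motions across the two hinges are $4W(x-P)$ and $-4W(x-P')$. In each hinge we use the corresponding multiple of the rescaled field from Theorem \ref{hinge}(3), plus the rigid motion of the lower port.
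\end{proof}

\section{Korn's inequality on patches}\label{patches}

Let $\A=\{2<|x|<3\}$. A \emph{patch} is a domain $\Pa$ with $\A\subset\Pa\subset B(0,3)$. We denote by $\kappa_p(\Pa)\in[1,\infty]$ the best constant in the scale invariant inequality
\[\|Du\|_{L^p(\Pa)}\le\kappa\big(\|\ve(u)\|_{L^p(\Pa)}+\|Du\|_{L^p(\A)}\big).\]

We shall fill holes in the following way. Let $U$ be a bounded Lipschitz domain, $\Pi\subset U$ a ball, and $E$ Stein's extension operator for $U$ \cite[Chapter VI]{St}. By \eqref{KP}, the extension $\tilde u=u^\Pi+E(u-u^\Pi)$ satisfies, on any fixed bounded open set $U'\supset U$,
\begin{equation}\label{fill}
\|\ve(\tilde u)\|_{L^p(U')}\le C\|\ve(u)\|_{L^p(U)},\qquad\|D\tilde u\|_{L^p(U')}\le C\|Du\|_{L^p(U)}.
\end{equation}
The constants do not change when $U$ and $U'$ are rescaled together.

\begin{lemma}\label{glue}
Let $G$ be a ball, and let $\{B(z_i,3r_i)\}$ be a nonempty family of disjoint balls in $G$, locally finite in $G$. Let $\Omega$ be obtained from $G$ by replacing each $B(z_i,3r_i)$ with $z_i+r_i\Pa_i$, where $\Pa_i$ is a patch. Then $\Omega$ is a domain, and
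\[1+K_p(\Omega)\asymp\sup_i\kappa_p(\Pa_i).\]
\end{lemma}

\begin{proof}
The set $\Omega$ is open and connected because the family is locally finite and each patch contains $\A$. Given $u\in W^{1,p}(\Omega)^n$, replace it in each $B(z_i,3r_i)$ by the extension \eqref{fill} of its restriction to $z_i+r_i\A$. We obtain $\tilde u\in W^{1,p}(G)^n$. Korn's inequality on $G$ gives a skew matrix $A$ with $\|D\tilde u-A\|_{L^p(G)}\le C\|\ve(u)\|_{L^p(\Omega)}$. Now apply the definition of $\kappa_p(\Pa_i)$ to $u-Ax$ in each patch, and add the $p$-th powers. This gives $K_p(\Omega)\le C\sup_i\kappa_p(\Pa_i)$.

Conversely, fix $i$ and rescale so that $z_i=0$ and $r_i=1$. Let $u\in W^{1,p}(\Pa_i)^n$ with $u_\A=0$. Take $\zeta\in C_c^\infty(B(0,5/2))$ equal to $1$ on $B(0,2)$, and extend $v=\zeta u$ by zero to $\Omega$. By Poincar\'e's inequality on $\A$,
\[\|\ve(v)\|_{L^p(\Omega)}\le C\big(\|\ve(u)\|_{L^p(\Pa_i)}+\|Du\|_{L^p(\A)}\big).\]
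Since $v=0$ on $\{5/2<|x|<3\}$, the optimal matrix for $v$ in \eqref{korn} has norm at most $CK_p(\Omega)\|\ve(v)\|_{L^p(\Omega)}$. The same bound then holds for $\|Dv\|_{L^p(\Pa_i)}$. Hence $\kappa_p(\Pa_i)\le C(1+K_p(\Omega))$.
\end{proof}

Our first family of patches is obtained by placing a hinge in a cavity:
\[\Pa(\alpha,k)=\big(B(0,3)\setminus\overline B\big)\cup H(\alpha,k).\]

\begin{theorem}\label{first}
For every relatively closed set $\mathcal N\subset(1,\infty)$ there is a sequence $\{\alpha_k\}\subset[0,1)$ such that $\sup_k\kappa_p(\Pa(\alpha_k,k))<\infty$ if and only if $p\notin\mathcal N$.
\end{theorem}

\begin{proof}
Let $h=h_\alpha(p)$. We claim that
\begin{equation}\label{twosided}
c\Big(\sum_{j=0}^ke^{-pj|h|}\Big)^{1/p}\le\kappa_p(\Pa(\alpha,k))\le C(1+|h|^{-1}).
\end{equation}
The upper bound follows from Theorem \ref{hinge}(2) and from \eqref{KP} on the Lipschitz domain
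\[F_*=\big(B(0,3)\setminus\overline B\big)\cup\Pi^+\cup\Pi^-.\]
For the lower bound, extend the field $w$ of Theorem \ref{hinge}(3) by $\phi Wx$ outside $\overline B$. It vanishes on $\A$, and its strain has norm at most $C\max\{1,e^{kh}\}$. Dividing the lower bound for $\|Dw\|_{L^p}$ by this quantity gives \eqref{twosided}.

If $\mathcal N$ is empty, take $\alpha_k=0$. Otherwise, choose $p_k\in\mathcal N$ so that each point of $\mathcal N$ is the limit of a subsequence, and let $\alpha_k$ be given by Lemma \ref{tune} with $p_*=p_k$. If $p\notin\mathcal N$, then $\inf_k|h_{\alpha_k}(p)|\ge\inf_k|1/p-1/p_k|>0$. If $p\in\mathcal N$, then $h_{\alpha_k}(p)\to0$ along a subsequence, by equicontinuity. In both cases \eqref{twosided} gives the conclusion.
\end{proof}

The patches of the second family have Korn constants that are large only on a short interval of exponents, and are of prescribed size there. We place many small rockers across a slit, and then pierce the slit so that it disappears above a given exponent. We use the following consequence of the Sobolev--Poincar\'e inequality. If $1<q<n$, $Q$ is a cube or a half-ball, and $E\subset Q$ has measure at least $c\sigma^n$, then
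\begin{equation}\label{means}
|f_E-f_Q|\le C(n,q)\,\sigma^{1-n/q}\|\nabla f\|_{L^q(Q)}.
\end{equation}

\begin{theorem}\label{second}
Let $1<b'<b<n$, and let $m\ge1$ be an integer. There are a patch $\Sl$ and a number $r\in(0,1)$, with $mr^{b-b'}\le1$, such that
\[\kappa_p(\Sl)^p\asymp1+mr^{b-p}\quad\text{if }1<p\le b,\qquad\kappa_p(\Sl)\le C\quad\text{if }p>b.\]
The constants depend only on $n$ and $p$.
\end{theorem}

\begin{proof}
We identify $\R^{n-1}$ with $\{x_n=0\}$, and put $\Sigma=\R^{n-1}\cap\overline{B(0,2)}$. For $r>0$, define $\ell$ by $r^{n-b}\ell^{1-n}=m$, so that
\begin{equation}\label{count}
r^{n-p}\ell^{1-n}=mr^{b-p}.
\end{equation}
Since $1<b<n$, we can take $r$ so small that $10r\le\ell\le1/10$ and $mr^{b-b'}\le1$. Let $Y=\ell\Z^{n-1}\cap B(0,1/2)$, so that $\#Y\asymp\ell^{1-n}$, and let
\[O=B(0,2)\setminus\bigcup_{z\in Y}\overline{B(z,2r)}.\]
Similarly, for $j\ge1$ define $\ell_j$ by $\sigma_j^{n-b}\ell_j^{1-n}=2^{-j}$, where $\sigma_j\le e^{-j^2}$ is so small that $2\sigma_j\le\ell_j\le1/j$. Let $Y_j$ be the set of points $y\in\ell_j\Z^{n-1}$ with $B(y,\sqrt n\,\ell_j)\subset O$. The patch is
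\[\Sl=\Big(B(0,3)\setminus\Big(\Sigma\cup\bigcup_{z\in Y}\overline{B(z,r)}\Big)\Big)\cup\bigcup_{z\in Y}(z+rR_m)\cup\bigcup_{j\ge1}\bigcup_{y\in Y_j}B(y,\sigma_j).\]
We also put $T^\pm=\{1<|x|<3,\ \pm x_n>0\}\cup\Pi^\pm$. These are Lipschitz domains.

\emph{Upper bound for $p\le b$.} Let $u\in W^{1,p}(\Sl)^n$ with $u_\A=0$, and suppose that $\|\ve(u)\|_{L^p(\Sl)}+\|Du\|_{L^p(\A)}\le1$. Let $G^\pm$ be the upper and lower halves of $B(0,3)$. Using \eqref{fill}, we fill each half-cavity from the set $z+rT^\pm$. This gives fields $u^\pm$ on $G^\pm$ that agree with $u$ outside the cavities and on the ports $z+r\Pi^\pm$. By \eqref{KP},
\[\|u^\pm\|_{W^{1,p}(G^\pm)}\le C.\]
Let $Q_z^\pm=B(z,\ell/2)\cap G^\pm$. These half-balls are disjoint, so \eqref{means} and \eqref{count} give
\begin{align*}
\sum_{z\in Y}r^{n-p}|u_{z+r\Pi^\pm}|^p&\le C\|Du^\pm\|^p_{L^p(G^\pm)}+Cr^{n-p}\ell^{-n}\int_{\{|x|<1,\ 0<\pm x_n<\ell\}}|u^\pm|^p\\
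&\le C(1+mr^{b-p}).
\end{align*}
Here we bounded the last integral by $C\ell\|u^\pm\|^p_{W^{1,p}(G^\pm)}$, integrating along vertical segments. After rescaling, Corollary \ref{rocker} bounds $\|Du\|^p_{L^p(z+rR_m)}$ by a constant times
\[\|\ve(u)\|^p_{L^p(z+rR_m)}+\sum_\pm\Big(\|Du^\pm\|^p_{L^p(z+r\Pi^\pm)}+r^{n-p}|u_{z+r\Pi^\pm}|^p\Big).\]
Summing over $z$, we obtain $\|Du\|^p_{L^p(\Sl)}\le C(1+mr^{b-p})$.

\emph{Lower bound for $p\le b$.} Take $\zeta\in C_c^\infty(B(0,2))$ with $0\le\zeta\le1$ and $\zeta=1$ on $B$. Put $\psi=0$ for $x_n\le0$, and
\[\psi(x)=1-\sup_{j\geq1}\ \sup_{y\in Y_j}\zeta\Big(\frac{x-y}{\sigma_j}\Big)\qquad\text{for }x_n>0.\]
Then $\psi$ vanishes on every ball $B(y,\sigma_j)$, and it equals $1$ on the upper half of every $B(z,2r)$. Moreover,
\[\|\nabla\psi\|^b_{L^b(G^+)}\le C(n)\sum_j\ell_j^{1-n}\sigma_j^{n-b}\le C(n).\]
Define $u(x)=w((x-z)/r)$ on each rocker $z+rR_m$, with $w$ as in Corollary \ref{rocker}, and $u=\zeta\psi e_2$ on the rest of $\Sl$. The two formulas agree on the ports. Thus $u\in W^{1,b}(\Sl)^n$, and $u=0$ on $\A$. For $p\le b$, \eqref{count} gives
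\[\|Du\|^p_{L^p(\Sl)}\ge c\,mr^{b-p},\qquad\|\ve(u)\|^p_{L^p(\Sl)}\le C+C2^{-pm}mr^{b-p}\le C.\]
Since $\kappa_p\geq1$, the lower bound follows.

\emph{The case $p>b$.} Let $u\in W^{1,p}(\Sl)^n$. We claim that its upper and lower traces $u_+$ and $u_-$ agree almost everywhere on $O\cap\R^{n-1}$. Fix $q$ with $b<q<\min\{p,n\}$. For $y\in Y_j$, let $Q^\pm\subset\Sl$ be the two open cubes of side $\ell_j$ whose common face $Q^0\subset\R^{n-1}$ is centred at $y$. Apply \eqref{means} to the two halves of $B(y,\sigma_j)$, and Poincar\'e's inequality to this ball, which lies in $\Sl$. We get
\[|u_{Q^+}-u_{Q^-}|\le C(n,q)\,\sigma_j^{1-n/q}\|Du\|_{L^q(Q^+\cup Q^-)}.\]
The trace inequality on $Q^\pm$ then gives
\[\int_{Q^0}|u_+-u_-|^q\le C(n,q)\big(\ell_j^{q-1}+\ell_j^{n-1}\sigma_j^{q-n}\big)\int_{Q^+\cup Q^-}|Du|^q.\]
Now $\ell_j\to0$ and $\ell_j^{n-1}\sigma_j^{q-n}=2^j\sigma_j^{q-b}\to0$. For large $j$, the closed faces $Q^0$ cover any given compact subset of $O\cap\R^{n-1}$. Summing over $y\in Y_j$ and letting $j\to\infty$ proves the claim.

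It follows that $u\in W^{1,p}(\Sl')^n$, where
\[\Sl'=\Sl\cup\Big(B(0,3)\setminus\bigcup_{z\in Y}\overline{B(z,2r)}\Big).\]
The set $\Sl'\setminus\Sl$ has measure zero. Moreover, $\Sl'$ is obtained from $B(0,3)$ by replacing each $B(z,3r)$ with a copy of the patch $T^+\cup T^-\cup\A\cup R_m$. This patch has $\kappa_p\le C$, by Corollary \ref{rocker} and by \eqref{KP} on $T^+\cup T^-\cup\A$. Lemma \ref{glue} gives $K_p(\Sl')\le C$. Since $\A\subset\Sl$, this implies $\kappa_p(\Sl)\le C$.
\end{proof}

\section{Applications to the exponents in Korn's inequality}\label{applications}

We now combine the patches. Given countably many of them, we place copies in disjoint balls that accumulate only at one boundary point of a ball $G$. By Lemma \ref{glue}, the resulting bounded domain satisfies
\begin{equation}\label{principle}
\E(\Omega)=\Big\{p:\sup_i\kappa_p(\Pa_i)<\infty\Big\}.
\end{equation}

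\subsection{Arbitrary domains}

Under the separation property, $\E(\Omega)$ is $(1,\infty)$ or empty \cite{JK2}. Without it we have the following result.

\begin{theorem}\label{main}
Let $n\ge2$ and $I\subset(1,\infty)$.
\begin{enumerate}
\item If $I=\E(\Omega)$ for a bounded domain $\Omega\subset\R^n$, then $I$ is a countable union of sets closed from below.
\item If $I$ is a countable union of sets closed from below, and $I\cap[n,\infty)$ is relatively open in $[n,\infty)$, then $I=\E(\Omega)$ for some bounded domain $\Omega\subset\R^n$.
\end{enumerate}
\end{theorem}

\begin{proof}
For (1), we show that each set $\{p:K_p(\Omega)\le m\}$ is closed from below. Let $p_j\uparrow p$ with $K_{p_j}(\Omega)\le m$, and let $u\in W^{1,p}(\Omega)^n$. Since $\Omega$ is bounded, $u\in W^{1,p_j}(\Omega)^n$. Hence there are skew matrices $A_j$ with $\|Du-A_j\|_{L^{p_j}}\le m\|\ve(u)\|_{L^{p_j}}$. They form a bounded sequence, and any limit point $A$ satisfies $\|Du-A\|_{L^p}\le m\|\ve(u)\|_{L^p}$ by Fatou's lemma.

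For (2), write $I=\bigcup_{m\ge1}I_m$, where each $I_m$ is closed from below. Finite unions keep this property, so we may assume that $I_m\subset I_{m+1}$. For every $b\in(1,n)\setminus I_m$ there is $b'\in(1,b)$ such that $(b',b]$ does not meet $I_m$. Let $\Sl_{m,b}$ be the patch given by Theorem \ref{second} for $b'$, $b$ and $m$. It has three properties:
\begin{itemize}
\item[(a)] $\kappa_p(\Sl_{m,b})\le C$ for $p\in I_m$, because then $p\le b'$ or $p>b$, and also for $p\ge n$;
\item[(b)] $\kappa_p(\Sl_{m,b})^p\le Cm$ for all $p$;
\item[(c)] $\kappa_p(\Sl_{m,b})^p\ge cm$ for $p$ in an interval $(b'',b]$, chosen so that $r^{b-p}\ge1/2$ on it.
\end{itemize}
For fixed $m$, countably many of the intervals $(b'',b]$ cover $(1,n)\setminus I_m$. Indeed, the union of their interiors has a countable subcover. The points $b$ outside this union have pairwise disjoint intervals $(b'',b)$, so there are only countably many of them. We keep the corresponding patches, for all $m$.

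If $p\in I_{m_0}$, the constants $\kappa_p$ of these patches are bounded, by (a) for $m\ge m_0$ and by (b) for $m<m_0$. They are also bounded if $p\ge n$. If $p\in(1,n)\setminus I$, they are unbounded by (c). Finally, we add the patches given by Theorem \ref{first} for the closed set $\mathcal N=[n,\infty)\setminus I$. The result follows from \eqref{principle}.
\end{proof}

\begin{corollary}\label{below}
For $I\subset(1,n)$ the following are equivalent:
\begin{enumerate}
\item $I=\E(\Omega)$ for some bounded domain $\Omega\subset\R^n$;
\item $I=\E(\Omega)\cap(1,n)$ for some bounded domain $\Omega\subset\R^n$;
\item $I$ is a countable union of sets closed from below.
\end{enumerate}
\end{corollary}

\begin{proof}
Apply Theorem \ref{main}. For the implication from (2) to (3), note that $(1,n)$ is a countable union of compact intervals, and that an intersection of sets closed from below is closed from below.
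\end{proof}

\begin{example}
Every $F_\sigma$ subset of $(1,n)$ occurs. For $n\ge3$ there is thus a bounded domain with $\E(\Omega)=\{2\}$. In every dimension there is a domain on which Korn's inequality holds exactly for the rational $p\in(1,n)$. On the other hand, the irrational numbers in $(1,n)$ never occur. Indeed, a set that is closed from below and dense in an interval contains the interior of that interval, so Baire's theorem applies.
\end{example}

\begin{remark}
Korn's inequality is often stated in the general form
\[\|Du\|_{L^p(\Omega)}\le C(\Omega,p)\big(\|\ve(u)\|_{L^p(\Omega)}+\|u\|_{L^p(\Omega)}\big),\]
which follows from \eqref{korn}. The domains in Theorem \ref{main}(2) can be chosen so that this form also holds exactly for $p\in I$. In fact, our lower bounds use one bounded field $w_i$ in each patch, vanishing on $\A$, and they estimate the quotient $\|Dw_i\|_{L^p}/(1+\|\ve(w_i)\|_{L^p})$. If we take $r_i\|w_i\|_{L^\infty}\le1$, the rescaled fields violate the general form for every $p\notin I$.
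\end{remark}

\subsection{Extension domains}

We say that $\Omega$ is an \emph{extension domain} if there is a single linear extension operator that is bounded from $W^{1,p}(\Omega)$ to $W^{1,p}(\R^n)$ for all $1<p<\infty$. On a bounded domain of this kind, the scalar Sobolev and Poincar\'e inequalities hold for all these exponents. For this class we obtain a description in the whole range.

\begin{theorem}\label{extension}
Let $n\ge2$. A set $I\subset(1,\infty)$ equals $\E(\Omega)$ for some bounded extension domain $\Omega\subset\R^n$ if and only if $I$ is open. Moreover, all open sets are realized by bi-Lipschitz images of one fixed domain.
\end{theorem}

\begin{proof}
Let $\Omega$ be a bounded extension domain. The spaces $W^{1,p}(\Omega)$ are retracts of $W^{1,p}(\R^n)$, so they form a complex interpolation scale. Consider
\[\mathcal Tu=\Big(\ve(u),\ \int_\Omega u,\ \int_\Omega(Du-Du^t)\Big),\]
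as a map from $W^{1,p}(\Omega)^n$ to the product of $L^p(\Omega)^{n\times n}$ and a finite dimensional space. Since Poincar\'e's inequality holds on $\Omega$, this map is bounded below if and only if $p\in\E(\Omega)$. We use \v Sne\u\i berg's theorem (\cite{Sn}; see also \cite[Appendix A]{ABES}): if an operator between two Banach couples is bounded below between the complex interpolation spaces of one parameter in $(0,1)$, then it is bounded below for all nearby parameters. Hence $\E(\Omega)$ is open.

Conversely, let $I$ be open. Apply Theorem \ref{first} with $\mathcal N=(1,\infty)\setminus I$, and place the patches $\Pa(\alpha_k,k)$ in a sequence of balls that does not depend on $I$. By \eqref{principle}, the resulting domain $\Omega_I$ has $\E(\Omega_I)=I$.

We check that $\Omega_I$ is an extension domain. It suffices to extend functions linearly from $\Pa=\Pa(\alpha,k)$ to $B(0,3)$, by an operator independent of $p$, so that the $L^p$ norm of the gradient grows at most by a factor $C$. Indeed, this extends $W^{1,p}(\Omega_I)$ boundedly to the ball $G$. Given $f\in W^{1,p}(\Pa)$, put
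\[\delta_t=\rho_t^{-1}|f_{\Pi_t^+}-f_{\Pi_t^-}|,\qquad\eta_t=\rho_t^{-n/p}\|\nabla f\|_{L^p(F_t)}.\]
Poincar\'e's inequality on the bodies gives $\delta_t\le C\eta_t$ for leaves, and $\delta_t\le\rho(\delta_s+\delta_{s'})+C\eta_t$ for each link of any other vertex. Averaging over the links, and using \eqref{rho} and Lemma \ref{simple}(1), we get $\|\delta\|\le C\|\nabla f\|_{L^p(\Pa)}$.

We add to $\Gamma$ a vertex $*$ as the parent of $a$, with the set $F_*$ from the proof of Theorem \ref{first}. Let $f_t$ be the extension of $f|_{F_t}$ to $\R^n$ obtained by subtracting the mean over the lower port, applying the rescaled Stein operator, and adding the mean back. Then $\|\nabla f_*\|_{L^p}\le C\|\nabla f\|_{L^p(F_*)}$. For $t\in\Gamma$, the means of $f$ over the bodies of $F_t$ are controlled by $\eta$ and $\delta$, and so
\[\|\nabla f_t\|_{L^p}\le C\rho_t^{n/p}\Big(\eta_t+\delta_t+\sum_s\delta_s\Big).\]
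Hence $\sum_t\|\nabla f_t\|^p_{L^p}\le C\|\nabla f\|^p_{L^p(\Pa)}$. Take $\chi\in C_c^\infty(B)$ with $0\le\chi\le1$ and $\chi=1$ on $B(0,7/8)$. Put $\chi_t(x)=\chi((x-x_t)/\rho_t)$ and $\chi_*=1$, and define
\[Ef=\sum_{t\in\Gamma\cup\{*\}}\Big(\chi_t-\sum_s\chi_s\Big)f_t.\]
The coefficients form a partition of unity with overlap at most $2$. By Lemma \ref{frames}, the coefficient of $f_t$ vanishes on $\Pa\setminus F_t$. Thus $Ef=f$ on $\Pa$. Where $\nabla\chi_t\ne0$, we have $Ef=\chi_tf_t+(1-\chi_t)f_{t_p}$. Since $f_t=f_{t_p}$ on $\Pi_t^\pm$, Poincar\'e's inequality gives
\[\|(f_t-f_{t_p})\nabla\chi_t\|_{L^p}\le C\|\nabla f_t-\nabla f_{t_p}\|_{L^p}.\]
Each vertex has at most $M$ children, so $\|\nabla Ef\|_{L^p(B(0,3))}\le C\|\nabla f\|_{L^p(\Pa)}$, as required.

For the last assertion, let $\Psi^0$ be the identity and $\Psi^1=\Psi$, the map taking $F^0$ to $F^1$. Fix $\alpha$ and $k$, and let $\Phi_k$ be the identity. For $j=k-1,\dots,0$, put $\Phi_j=\Psi^{\omega_j}\circ\Lambda_j$. Here $\Lambda_j$ acts as the rescaled copy of $\Phi_{j+1}$ on each ball $B(P,\rho)$ of the list of type $0$, and as the identity elsewhere. Each $\Phi_j$ is the identity outside $B(0,1/2)$, and $\Phi_0$ maps $\Pa(0,k)$ onto $\Pa(\alpha,k)$. Since $\Psi$ is a translation on the balls $B(P,\rho)$, every value of $D\Phi_j$ is the identity or a value of $D\Psi$. Thus $\Phi_0$ is bi-Lipschitz with a constant independent of $\alpha$ and $k$. Applying these maps in all the patches, we obtain a bi-Lipschitz map of $\R^n$ that takes $\Omega_{(1,\infty)}$ onto $\Omega_I$.
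\end{proof}

For instance, in every dimension there is an extension domain with $\E(\Omega)=(1,\infty)\setminus\{2\}$, and another on which Korn's inequality fails exactly on a given Cantor set of exponents. In the plane, these examples show that the independence of $p$ proved in \cite{JK2} for finitely connected domains is lost completely when infinitely many holes are allowed.

\appendix
\section{Proof of Lemma \ref{frames}}

We first treat a model list, with $\rho$ replaced by $\rho'=1/(100N)$ and with the points
\[Q_i=\frac i{8N}e_1-\frac18e_n,\qquad Q_i'=\frac i{8N}e_1+\frac18e_n,\qquad1\le i\le N.\]
Let $L_i$ consist of the upper port of $Q_i$, the lower port of $Q_i'$, and a thin vertical cylinder joining their centres. Write $x=(x',x_n)$. Let $U^-$ be the union of the plate $\{|x'|<1/4,\ -1/3<x_n<-1/4\}$, the ball $\Pi^-$, the lower ports of the points $Q_i$, and thin vertical cylinders joining the centre of each of these balls to the plate. Let $U^+$ be the reflection of $U^-$ in $\{x_n=0\}$. If the cylinders are thin enough, these are Lipschitz domains with disjoint closures, and they satisfy (1)--(3).

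Given any list of $N$ links, there is a diffeomorphism $\Theta$ of $\R^n$, equal to the identity outside $B(0,1/2)$, such that
\[\Theta(Q_i+\rho'x)=P_i+\rho x,\qquad\Theta(Q_i'+\rho'x)=P_i'+\rho x\qquad\text{for }|x|\le2.\]
To construct it, first shrink each model ball of radius $2\rho'$ about its centre to a very small common size. Next, translate the small balls to their destinations one at a time, along paths in $B(0,1/2)$ that avoid the other centres, using temporary positions if necessary. Such paths exist because $n\ge2$. Finally, dilate each ball about its new centre. Each of these moves is the time-one map of a smooth vector field, compactly supported in $B(0,1/2)$, that vanishes on the other balls.

The images of the model bodies under $\Theta$ have the required properties. For two lists, with maps $\Theta_0$ and $\Theta_1$, we take $\Psi=\Theta_1\circ\Theta_0^{-1}$. \qed

\end{document}
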